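# Unique factorization in Artin–Schelter regular algebras beyond dimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every noetherian PI Artin–Schelter regular algebra of dimension at most four is a unique factorization ring (UFR). We also prove an induction theorem that gives unique factorization for large classes of algebras of arbitrary dimension. Without the PI hypothesis, every three-dimensional noetherian AS-regular algebra generated in degree one is a UFR, and this fails in every higher dimension.

## 1. Introduction

Let $k$ be any field. An ideal is *principal* if it is generated by a normal element. Following Chatters and Jordan [CJ], a noetherian prime ring is a *UFR* if every nonzero prime ideal contains a nonzero principal prime ideal.

**Previous results.** The best general result I know is due to Liu and Wu [LW, Theorem 1.1]: *every noetherian PI AS-regular algebra of dimension at most 3 is a UFR.* They ask whether either the dimension bound or the PI hypothesis can be removed [LW, Question 1.5]. They also note that Nagata's induction on dimension is unavailable in this setting.

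Beyond their theorem, unique factorization was known for particular families. These include skew polynomial rings [LW], torsion-free CGL extensions [LLR], graded down-up algebras [Jo], and enveloping algebras of nilpotent Lie algebras in characteristic $p$ [Br].

**New results.** Call a noetherian connected graded algebra $A$ *regular of dimension $d$* if it is Auslander-regular of global dimension $d$ and Cohen–Macaulay. The last condition means that
$$j(M)+\operatorname{GKdim}M=\operatorname{GKdim}A,\qquad j(M)=\min\{i:\operatorname{Ext}^i_A(M,A)\ne0\},$$
for all nonzero finitely generated modules $M$. Generators may have arbitrary positive degrees. Noetherian PI AS-regular algebras are regular [SZ].

Call a noetherian domain *factorial* if it is a maximal order and all its reflexive two-sided ideals are principal. A factorial PI ring is a UFR (§2.3).

**Theorem A.** *Every regular algebra of dimension at most $4$ is factorial. In particular, every noetherian PI AS-regular algebra of dimension at most $4$ is a UFR.*

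**Theorem B.** *Let $B$ be a regular factorial algebra of any dimension.*

1. *Let $A$ be connected graded, and let $x\in A$ be a homogeneous normal non-zero-divisor of positive degree with $A/xA\cong B$. Then $A$ is regular and factorial.*
2. *Every $\mathbb N$-filtered algebra $U$ with $\operatorname{gr}U\cong B$ is factorial.*
3. *Every connected graded Ore extension $B[z;\sigma,\delta]$ is regular and factorial.*

*Whenever one of these algebras is PI, it is a UFR.*

For example, all PI connected graded iterated Ore extensions of $k$ are UFRs, including quantum matrix algebras at roots of unity. So is $U(\mathfrak g)$ for every finite-dimensional Lie algebra $\mathfrak g$ in characteristic $p>0$.

**Theorem C.** *Every noetherian AS-regular algebra of dimension $3$ generated in degree one is a UFR, whether or not it is PI.*

The dimension in Theorem C is optimal. Homogenizing an example of Launois and Lopes [LL] gives the following.

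**Proposition D.** *If $\operatorname{char}k=0$, then for every $d\ge4$ there is a noetherian AS-regular algebra of dimension $d$, generated in degree one, that is not a UFR.*

Two cases of the questions in [LW] are not settled here: general PI algebras of dimension at least 5, and non-PI algebras of dimension 3 that are not generated in degree one.

The proof in [LW], like that of Auslander and Goldman [AG, §4], uses the vanishing of $\operatorname{Ext}^1(I,I)$ for a reflexive ideal $I$ of projective dimension at most one. We first prove this vanishing in all dimensions. In dimension four, $I$ could have projective dimension two. We exclude this by showing that the finite-dimensional module $\operatorname{Ext}^2(I,A)$ has no odd self-extensions, although its Euler form is zero.

## 2. Preliminaries

Modules are right modules unless stated otherwise. We write $\mathfrak m=A_{\ge1}$, and $(-)^*$ for the graded $k$-dual. The symbols $\operatorname{Hom}$ and $\operatorname{Ext}$ include all internal degrees.

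### 2.1. Results used

**(R1)** A regular algebra of dimension $d$ is AS-regular, has GK-dimension $d$, is a domain [Le], and is a maximal order [St].

**(R2)** A noetherian AS-regular algebra is regular if it is PI [SZ]. An AS-regular algebra of dimension 3 and finite GK-dimension that is generated in degree one is noetherian and regular [ATV1, ATV2, Le].

**(R3)** In parts (1) and (3) of Theorem B, regularity of $B$ implies regularity of the larger algebra ([Le, Theorem 5.10] and [LS]).

**(R4)** (Local duality [VdB].) A regular algebra $A$ has a graded automorphism $\nu$ such that, up to a shift,
$$H^i_{\mathfrak m}(M)^*\cong\operatorname{Ext}^{d-i}_A(M,A_\nu)$$
for every finitely generated graded left or right module $M$. Here $A_\nu$ is the bimodule $A$ twisted by $\nu$. For a graded bimodule finitely generated on both sides, left and right local cohomology agree. In particular, $H^i_{\mathfrak m}(A/I)$ is annihilated by $I$ on both sides for every graded ideal $I$.

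### 2.2. Growth

Let $V$ be a graded vector space, bounded below, with finite-dimensional components and Hilbert series $h_V$. Write
$$\gamma(V)\le s\quad\text{if}\quad h_V(t)=O\big((1-t)^{-s}\big)\text{ as }t\to1^-.$$
This condition passes to shifts, subquotients and extensions. For $s<0$ it forces $V=0$.

Let $A$ be regular of dimension $d$, and let $M,N$ be finitely generated graded modules. A finite free resolution gives $h_M=q_Mh_A$, with $q_M\in\mathbb Z[t^{\pm1}]$ and $q_M(1)=\operatorname{rank}M$. For $M\neq0$, the order of the pole of $h_M$ at $1$ is $\operatorname{GKdim}M$ [ATV2, §2]. The same resolution gives
$$\sum_i(-1)^ih_{\operatorname{Ext}^i(M,N)}(t)=q_M(t^{-1})\,h_N(t).\tag{1}$$

**Lemma 2.1.** *Let $M,N,I$ be finitely generated graded modules, with $I$ reflexive.*

(a) $\gamma(\operatorname{Ext}^i(M,N))\le d-i$ *for all $i$.*

(b) $\gamma(\operatorname{Ext}^i(I,N))\le d-i-2$ *for $i\ge1$, and $\operatorname{pd}I\le\max(0,d-2)$.*

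(c) *If $\gamma(M)\le d-2$, then $\operatorname{Hom}(M,I)=\operatorname{Ext}^1(M,I)=0$.*

(d) *If $M,N\neq0$ and $p=\operatorname{pd}M$, then $\operatorname{Ext}^p(M,N)\ne0$.*

*Proof.* For free $N$, part (a) follows from the Auslander and Cohen–Macaulay conditions. In general, induct on $\operatorname{pd}N$. A sequence $0\to N'\to F\to N\to0$ with $F$ free gives the exact sequence
$$\operatorname{Ext}^i(M,F)\to\operatorname{Ext}^i(M,N)\to\operatorname{Ext}^{i+1}(M,N').$$

Since $I$ is reflexive, there is an exact sequence $0\to I\to F\to F'\to D\to0$ with $F,F'$ finitely generated and free. Applying (a) to $D$ gives (b). Part (c) follows from $\operatorname{Hom}(M,F)=\operatorname{Hom}(M,F/I)=\operatorname{Ext}^1(M,F)=0$.

Part (d) is [LW, Lemma 4.4]. For a minimal resolution $F_\bullet$ of $M$, the image of $\operatorname{Hom}(F_{p-1},N)$ lies in the proper subspace $\operatorname{Hom}(F_p,N\mathfrak m)$ of $\operatorname{Hom}(F_p,N)$. ∎

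### 2.3. Divisors

Let $A$ be a noetherian domain that is a maximal order in its quotient division ring $Q$. We use the following standard facts ([MR, §5.1], [Ma]). For a nonzero fractional ideal $I$,
$$\operatorname{End}(I_A)=\{q\in Q:qI\subseteq I\}=A,\qquad I^{-1}:=\{q:qI\subseteq A\}=\{q:Iq\subseteq A\}.$$
The reflexive hull of $I$ is $(I^{-1})^{-1}$. The nonzero reflexive fractional ideals form a free abelian group $\operatorname{Div}A$ on the nonzero reflexive primes. Inclusion corresponds to the reverse inequality of exponents.

We record three consequences.

**(D1)** A nonzero ideal of the form $aA$ is principal, because $aAa^{-1}=\operatorname{End}(aA)=A$.

**(D2)** A nonzero prime $P$ with $P^{-1}\ne A$ is reflexive. Indeed, $(P^{-1})^{-1}(P^{-1}P)\subseteq P$, while $P^{-1}P\not\subseteq P$. Hence a nonzero prime inside a reflexive prime is reflexive, and so nonzero reflexive primes have height one.

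**(D3)** Suppose $A$ is factorial and a prime $P$ contains a nonzero normal element $a$. Then $aA$ is a product of principal primes, and $P$ contains one of them. Every nonzero ideal of a prime PI ring contains a nonzero central element [MR, 13.6.4]. Thus factorial PI rings are UFRs.

The next lemma extends the reduction to graded ideals in [LW, §3] to non-PI algebras.

**Lemma 2.2.** *Let $A$ be regular.*

(a) *If every graded reflexive prime is principal, then $A$ is factorial.*

(b) *If $A$ is factorial and every nonzero graded prime contains a nonzero normal element, then $A$ is a UFR.*

*Proof.* The homogeneous elements of a prime ideal generate a prime ideal. By (D2), a reflexive prime containing a nonzero homogeneous element is therefore graded.

Let $Q_{gr}$ be obtained by inverting all nonzero homogeneous elements of $A$. Every nonzero ideal of $Q_{gr}$ has a central generator. To see this, choose in it a nonzero element $c$ of least width (top degree minus bottom degree), with lowest term $1$. For homogeneous $u\ne0$, the element $ucu^{-1}-c$ must vanish by minimality. Thus $c$ is central, and division with remainder shows that it generates the ideal.

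If $I$ is a nonzero ideal of $A$, then $IQ_{gr}$ is an ideal [MR, 2.1.16], say $cQ_{gr}$ with $c$ central. Put $J=c^{-1}I\subseteq Q_{gr}$. Since $JQ_{gr}=Q_{gr}$, the fractional ideal $J$ contains a nonzero homogeneous element of $A$. Since $J$ is finitely generated, $sJ\subseteq A$ for some nonzero homogeneous $s\in A$.

(a) If $I$ is reflexive, then $J$ is the quotient of $J\cap A$ by $J^{-1}\cap A$ in $\operatorname{Div}A$. Both of these ideals contain nonzero homogeneous elements. Their prime factors are therefore graded, hence principal. So $J$, and then $I=cJ$, is generated by an element normalizing $A$.

(b) A prime containing a nonzero homogeneous element contains a nonzero graded prime, and (D3) applies. Let $I$ be a nonzero prime containing no such element. Then $c$ is not a unit of $Q_{gr}$, so $sc^{-1}\in I^{-1}\setminus A$. By (D2), $I$ is reflexive, hence principal. ∎

## 3. Reflexive ideals are rigid

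**Proposition 3.1.** *Let $A$ be regular of any dimension $d$, and let $I$ be a nonzero graded reflexive ideal. Then $\operatorname{Ext}^1_A(I,I)=0$.*

*Proof.* It suffices to split each graded extension
$$0\to I(n)\to E\xrightarrow{\pi}I\to0.$$
The left action of $A$ on $I$ makes $\operatorname{Hom}(I,-)$ a functor to right modules, by $(fa)(y)=f(ay)$. Since $\operatorname{End}(I)=A$, we obtain an exact sequence
$$0\to A(n)\to\operatorname{Hom}(I,E)\to K\to0,\tag{2}$$
where $K\subseteq A$ is a graded right ideal and $A/K$ embeds in $\operatorname{Ext}^1(I,I(n))$.

By Lemma 2.1(b), $\gamma(A/K)\le d-3$. The Cohen–Macaulay condition gives
$$\operatorname{Ext}^1(K,A)=\operatorname{Ext}^2(A/K,A)=0.$$
So (2) has an $A$-linear section $s$.

Consider the map $K\otimes_AI\to E$ given by $a\otimes y\mapsto s(a)(y)$. The multiplication map $K\otimes_AI\to KI$ has torsion kernel, because $I\otimes_AQ=Q$ and $Q$ is flat. As $E$ is torsion-free, our map factors through a map $f:KI\to E$, and $\pi f$ is the inclusion $KI\subseteq I$.

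The ideal $I$ is finitely generated on the left. Hence $I/KI=(A/K)\otimes_AI$ also satisfies $\gamma(I/KI)\le d-3$. Lemma 2.1(c) gives $\operatorname{Ext}^1(I/KI,E)=0$, so $f$ extends to $\tilde f:I\to E$. Finally, $\pi\tilde f-\mathrm{id}$ factors through $I/KI$, so it vanishes by Lemma 2.1(c). ∎

## 4. Proof of Theorem A

**Lemma 4.1.** *Let $I$ have a resolution $0\to F_2\to F_1\to F_0\to I\to0$ by finitely generated projective modules. If $\operatorname{Ext}^1(I,I)=0$, then the left module $W=\operatorname{Ext}^2(I,A)$ satisfies $\operatorname{Ext}^1(W,W)=0$.*

*Proof.* Put $G_i=\operatorname{Hom}(F_{2-i},A)$. This gives a complex
$$G_2\xrightarrow{\partial_2}G_1\xrightarrow{\partial_1}G_0,$$
not necessarily exact, with a surjection $\pi:G_0\to W$ whose kernel is $\operatorname{im}\partial_1$. Every chain map $F\to F[1]$ is null-homotopic, since $\operatorname{Ext}^1(I,I)=0$. By duality, the same holds for $G$.

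A class in $\operatorname{Ext}^1(W,W)$ is represented by a map $f:\operatorname{im}\partial_1\to W$. Choose $u:G_1\to G_0$ with $\pi u=f\partial_1$. Then $\pi u\partial_2=0$, so $u\partial_2=\partial_1v$ for some $v:G_2\to G_1$.

Since $G$ has only three terms, $(u,-v)$ is a chain map $G\to G[1]$. It is null-homotopic, so $u=\partial_1h_1+h_0\partial_1$ for some $h_i\in\operatorname{End}G_i$. Hence $f\partial_1=\pi h_0\partial_1$. Thus $f$ extends to $G_0$, and its class is zero. ∎

**Lemma 4.2.** *If $A$ is regular and $I$ is a nonzero graded reflexive ideal, then $\nu(I)=I$.*

*Proof.* The left module $\operatorname{Ext}^1(A/I,A)=I^{-1}/A$ has annihilator $(I^{-1})^{-1}=I$. By (R4), its twist by $\nu$ or $\nu^{-1}$ is $H^{d-1}_{\mathfrak m}(A/I)^*$, which is annihilated by $I$. So $\nu(I)\subseteq I$ or $\nu^{-1}(I)\subseteq I$. Comparing dimensions in each degree gives equality. ∎

*Proof of Theorem A.* Let $I$ be a nonzero graded reflexive ideal. We claim that $\operatorname{pd}I\le1$. For $d\le3$ this is Lemma 2.1(b).

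Let $d=4$. By Lemma 2.1(b), $\operatorname{pd}I\le2$ and $W=\operatorname{Ext}^2(I,A)$ is finite-dimensional. Proposition 3.1 and Lemma 4.1 give
$$\operatorname{Ext}^1(W,W)=0.$$

We have $\operatorname{Ext}^i(W,A)=0$ for $i\ne4$. Put $W^\vee=\operatorname{Ext}^4(W,A)$. The dual of a minimal free resolution of $W$ is a free resolution of $W^\vee$, so
$$\operatorname{Ext}^3(W,W)^*\cong\operatorname{Tor}_1(W^\vee,W)^*\cong\operatorname{Ext}^1\big(W,(W^\vee)^*\big).$$
By (R4), $(W^\vee)^*$ is, up to a shift, the twist of $W$ by $\nu$ or $\nu^{-1}$. By Lemma 4.2, $\nu$ restricts to a semilinear automorphism of $I$. It therefore induces one of $W$, so both twists are isomorphic to $W$. Hence
$$\operatorname{Ext}^3(W,W)=0.$$

Now evaluate the left-module version of (1) at $t=1$. Since $W$ has rank zero,
$$\dim\operatorname{Hom}(W,W)+\dim\operatorname{Ext}^2(W,W)+\dim\operatorname{Ext}^4(W,W)=q_W(1)\dim W=0.$$
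Thus $W=0$, and Lemma 2.1(d) proves the claim.

Proposition 3.1 and Lemma 2.1(d) exclude $\operatorname{pd}I=1$. So $I$ is projective, hence free of rank one, hence principal by (D1). Lemma 2.2(a) shows that $A$ is factorial. The PI assertion follows from (R2) and (D3). ∎

## 5. Proof of Theorem B

### Part (1)

By (R3), $A$ is regular. Let $d$ be its dimension, so that $B$ has dimension $d-1$. Put $e=\deg x$.

By Lemma 2.2(a), it suffices to show that each nonzero graded reflexive prime $P$ is principal. The ideal $xA$ is prime, so if $x\in P$ then $P=xA$ by (D2). Assume $x\notin P$. Then
$$P\cap xA=xP=Px,$$
and $P/Px$ is a nonzero graded ideal of $B$.

Its reflexive hull is $aB$ for a homogeneous normal element $a$. Write $P/Px=aJ$, where $J$ is a graded ideal of $B$ with $J^{-1}=B$. If $J=B$, then $P$ is cyclic by the graded Nakayama lemma, and (D1) finishes the proof.

Suppose instead that $C=B/J\ne0$. Let $c=j_B(C)$. Then $c\ge2$, because $J^{-1}=B$, and
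$$\operatorname{GKdim}C=d-1-c.\tag{3}$$
Since $x$ acts injectively on $P$, change of rings gives, up to a shift,
$$\operatorname{Ext}^i_A(P,N)\cong\operatorname{Ext}^i_B(J,N)\quad\text{for all graded $B$-modules }N.\tag{4}$$

**Case $c=2$.** Apply $\operatorname{Hom}_A(P,-)$ to $0\to xP\to P\to P/Px\to0$. By Proposition 3.1 and (4), $\operatorname{Ext}^1_B(J,J)$ embeds in $\operatorname{Ext}^2_A(P,xP)$. Lemma 2.1(b) gives
$$\gamma(\operatorname{Ext}^1_B(J,J))\le d-4.$$

Since $CJ=0$, we have $\operatorname{Ext}^1_B(C,C)\cong\operatorname{Hom}_B(J,C)$. Since $\operatorname{Hom}_B(J,J)=B=\operatorname{Hom}_B(J,B)$, the group $\operatorname{Hom}_B(J,C)$ embeds in $\operatorname{Ext}^1_B(J,J)$. Thus $\gamma(\operatorname{Ext}^1_B(C,C))\le d-4$. Lemma 2.1(a), applied to $B$, gives the same bound for $\operatorname{Ext}^i_B(C,C)$ when $i\ge3$.

Now use (1) over $B$ with $M=N=C$. The right side is $O((1-t)^{-(d-4)})$, by (3) and $q_C(1)=0$. All the odd terms on the left satisfy this bound. The even terms are nonnegative on $(0,1)$, so they satisfy it too. But $\operatorname{Hom}_B(C,C)=C$ has GK-dimension $d-3$, a contradiction.

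**Case $c\ge3$.** This case adapts the Grothendieck–Lefschetz argument for local Picard groups. Put $E^i=\operatorname{Ext}^i_A(P,A)$. Apply $\operatorname{Hom}_A(P,-)$ to $0\to A(-e)\xrightarrow{x\cdot}A\to B\to0$. Use (4) and the isomorphisms $\operatorname{Ext}_B^i(J,B)\cong\operatorname{Ext}_B^{i+1}(C,B)$ for $i\ge1$. Up to a shift of the terms involving $C$, we get an exact sequence
$$0=\operatorname{Ext}^{c-1}_B(C,B)\to E^{c-1}(-e)\to E^{c-1}\to\operatorname{Ext}^c_B(C,B)\to E^c(-e).$$

Lemma 2.1(b) gives $\gamma(E^{c-1})\le d-c-1$ and $\gamma(E^c)\le d-c-2$. The cokernel of $E^{c-1}(-e)\to E^{c-1}$ has Hilbert series $(1-t^e)h_{E^{c-1}}$. Therefore
$$\gamma(\operatorname{Ext}^c_B(C,B))\le d-c-2.$$

The groups $\operatorname{Ext}^i_B(C,B)$ vanish for $i<c$, and satisfy the same bound for $i>c$ by Lemma 2.1(a). By (1),
$$q_C(t^{-1})h_B(t)=O\big((1-t)^{-(d-c-2)}\big).$$
This function has the same order at $t=1$ as $h_C=q_C(t)h_B(t)$, which contradicts (3). Part (1) follows.

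### Part (2)

The ring $U$ is a noetherian domain and a maximal order [MR, 5.1.6]. Its Rees algebra $A=\bigoplus_nU_nw^n$ is connected graded, and $A/wA\cong B$. By part (1), $A$ is factorial.

Let $I$ be a nonzero reflexive ideal of $U$. Then $I[w^{\pm1}]$ is reflexive over $A[w^{-1}]=U[w^{\pm1}]$. The reflexive hull of $A\cap I[w^{\pm1}]$ has the form $aA=Aa$. Duals commute with central localization, so
$$I[w^{\pm1}]=aU[w^{\pm1}]=U[w^{\pm1}]a.$$
Setting $w=1$ shows that $I$ is principal.

### Part (3)

Regularity is (R3). Filter $B[z;\sigma,\delta]$ using the grading of $B$, and give $z$ filtration degree $\deg z+1$. The associated graded algebra is $B[z;\sigma]$. In it, $z$ is normal with quotient $B$, so it is regular and factorial by part (1). Now apply part (2).

The last assertion of the theorem is (D3). ∎

## 6. Proof of Theorem C

By (R2) and Theorem A, $A$ is factorial. In Steps 1–4 we assume that $k$ is algebraically closed. Step 5 removes this assumption. The use of finite-dimensional representations of $A[g^{-1}]_0$ goes back to [ATV2, §7].

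### Step 1. Reduction

We need two facts from [ATV1].

First, $h_A$ is either $(1-t)^{-3}$ or $(1-t)^{-3}(1+t)^{-1}$.

Second, $A$ has a nonzero homogeneous normal element $g$ of some degree $N>0$. In the elliptic case this is [ATV1, Theorem 6.8]. In the remaining case, $A$ is a twisted homogeneous coordinate ring of $\mathbb P^2$ or $\mathbb P^1\times\mathbb P^1$, and $A_2$ is the space of sections of $\mathcal O(2)$ or $\mathcal O(1,1)$. The twisting automorphism fixes some divisor of this linear system, and an equation of that divisor is normal.

By Lemma 2.2(b), we must find a nonzero normal element in each nonzero graded prime $P$. If $\operatorname{GKdim}A/P=2$, then $P^{-1}/A=\operatorname{Ext}^1(A/P,A)\ne0$, so $P$ is principal by (D2). If $g\in P$, there is nothing to prove. This covers $P=\mathfrak m$. We may therefore assume
$$\operatorname{GKdim}A/P=1,\qquad g\notin P.$$

Put $\Lambda=A[g^{-1}]$, $R=\Lambda_0$ and $\mathfrak P=P\Lambda$. As $A$ is generated in degree one, $\Lambda$ is strongly graded. The ring $R$ is a noetherian domain, generated as an algebra by $A_Ng^{-1}$.

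The components of $A/P$ have bounded dimension, so $R/\mathfrak P_0$ is finite-dimensional. A graded ideal strictly containing $P$ has finite codimension, so it contains a power of $g$. Hence $\mathfrak P$ is maximal among proper graded ideals of $\Lambda$.

### Step 2. Extensions of finite-dimensional modules

For a nonzero finite-dimensional $R$-module $S$, put
$$\tilde S=S\otimes_R\Lambda,\qquad M=\tilde S_{\ge0},\qquad b(S)=\dim\tilde S_0-\dim\tilde S_1.$$
Since $g$ acts bijectively on $\tilde S$, the $A$-module $M$ is finitely generated and has a periodic Hilbert function. The series $h_M=q_Mh_A$ has poles only at $\pm1$. Therefore
$$\dim\tilde S_j=\alpha(S)+\tfrac12b(S)(-1)^j$$
for a constant $\alpha(S)$. For the first Hilbert series, $b(S)=0$. For the second, $q_M(-1)=4b(S)$. In both cases $q_M(1)=0$.

Localize a minimal resolution of $M$ and take degree zero. This is a projective resolution of $S$. Writing $q_M=\sum q_jt^j$, we obtain, for any finite-dimensional $T$,
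$$\sum_i(-1)^i\dim\operatorname{Ext}^i_R(S,T)=\sum_jq_j\dim\tilde T_j=2b(S)b(T).\tag{5}$$

The module $M$ has GK-dimension one, and $H^0_{\mathfrak m}(M)=0$. By the Cohen–Macaulay condition and (R4), $\operatorname{Ext}^i_A(M,A)=0$ for $i\ne2$. Also, $\operatorname{Ext}^2_A(M,A)$ has GK-dimension at most one. Hence $\operatorname{pd}_RS=2$, and $\operatorname{Ext}^i_R(S,R)$ is zero for $i\ne2$ and finite-dimensional for $i=2$.

The same holds for left modules. So $S\mapsto S^\vee=\operatorname{Ext}^2_R(S,R)$ is a duality between finite-dimensional right and left modules, and
$$\operatorname{Ext}^2_R(S,T)\cong T\otimes_RS^\vee\cong\operatorname{Hom}_R\big(T,(S^\vee)^*\big)^*.$$
We conclude:

**(∗)** If $S$ is simple, then $\operatorname{Ext}^2_R(S,T)\ne0$ for exactly one finite-dimensional simple $T$, up to isomorphism, and this group is one-dimensional.

### Step 3. A nonconstant family

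Let $S$ be a simple $R/\mathfrak P_0$-module. Then $S'=\tilde S_1$ is also a simple $R/\mathfrak P_0$-module, and $b(S')=-b(S)$. Put
$$L=\begin{cases}S&\text{if }b(S)=0,\\ S\oplus S'&\text{if }b(S)\ne0.\end{cases}$$
Let $n=\dim L$, and let $X$ be the affine scheme of algebra maps $R\to M_n(k)$.

**Claim.** *Some irreducible component $Y$ of $X$ through $L$ contains a module whose composition factors differ from those of $L$.*

We use standard obstruction theory. The completed local ring of $X$ at $L$ is a quotient of a power series ring in
$$n^2-\dim\operatorname{End}L+\dim\operatorname{Ext}^1_R(L,L)$$
variables by at most $\dim\operatorname{Ext}^2_R(L,L)$ equations. Indeed, the tangent space consists of the derivations $R\to\operatorname{End}_kL$, and obstructions to lifting representations lie in $HH^2(R,\operatorname{End}_kL)=\operatorname{Ext}^2_R(L,L)$.

Suppose $b(S)=0$. By (5), $X$ has dimension at least $n^2$ at $L$. The $GL_n$-orbit of the simple module $L$ has dimension $n^2-1$. This proves the claim in this case.

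Suppose $b(S)\ne0$. Then (5) and (∗) force
$$b(S)=\pm1,\qquad \operatorname{Ext}^1(S,S)=0,\qquad\dim\operatorname{Ext}^2(S,S)=1.$$
The same holds for $S'$, and $S'\not\cong S$. By (∗), $\operatorname{Ext}^2(S,S')=\operatorname{Ext}^2(S',S)=0$. By (5), both $\operatorname{Ext}^1(S,S')$ and $\operatorname{Ext}^1(S',S)$ have dimension two. So the completed local ring has $n^2+2$ variables and at most two equations.

The modules with composition factors $S,S'$ form a union $X_1\cup X_2$ of two closed sets, according as $S$ or $S'$ occurs as a submodule. Each $X_i$ consists of the orbit of $L$ and a $\mathbb P^1$-family of orbits of nonsplit extensions, all degenerating to $L$. Hence $\dim X_i\le n^2$. The intersection $X_1\cap X_2$ is the orbit of $L$, which has dimension $n^2-2$.

If the claim failed, $X$ would equal $X_1\cup X_2$ as a set near $L$. Its local ring would then be a complete intersection of dimension $n^2$. Its spectrum would be disconnected by removing a closed subset of codimension two. This is impossible for a Cohen–Macaulay local ring, by Hartshorne's connectedness theorem [Ha]. The claim follows.

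Give $Y$ its reduced structure, and write $L_y$ for the module at a point $y\in Y$. Put $\mathfrak q=\bigcap_y\operatorname{ann}_RL_y$. Then
$$\dim_kR/\mathfrak q=\infty.\tag{6}$$
Otherwise, composition multiplicities would be given by ranks of idempotents of $R/\mathfrak q$, and these are constant on the connected variety $Y$.

### Step 4. Finding a normal element

Put $\mathfrak J=\bigcap_{y\in Y}\operatorname{ann}_\Lambda\tilde L_y$. This is a graded ideal. It lies in $\operatorname{ann}\tilde L=\mathfrak P$, and $\mathfrak J_0\subseteq\mathfrak q$.

*Suppose $\mathfrak J\ne0$.* We show that $\mathfrak P$ is not minimal over $\mathfrak J$. Assume it is. Some product of the minimal primes over $\mathfrak J$ lies in $\mathfrak J$. These primes are graded, so those other than $\mathfrak P$ are comaximal with every power of $\mathfrak P$. If $\mathfrak P$ occurs $m$ times in the product, then $\mathfrak P^m\subseteq\mathfrak J+\mathfrak P^r$ for all $r$. Since $\Lambda$ is strongly graded,
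$$\mathfrak P_0^m\subseteq\mathfrak q+\mathfrak P_0^r\quad\text{for all }r.$$

Let $(\mathcal O,\mathfrak n)$ be the local ring of $Y$ at $L$. The universal representation $R\to M_n(\mathcal O)$ has kernel $\mathfrak q$ and sends $\mathfrak P_0$ into $M_n(\mathfrak n)$. Krull's intersection theorem gives $\mathfrak P_0^m\subseteq\mathfrak q$. But $R/\mathfrak P_0^m$ is finite-dimensional, contradicting (6).

Thus some nonzero graded prime of $\Lambda$ lies strictly inside $\mathfrak P$. Its contraction is a graded prime $P'$ with $0\ne P'\subsetneq P$. GK-dimension drops by at least one along a strict inclusion of primes, so $\operatorname{GKdim}A/P'=2$. By Step 1, $P'$ is principal.

*Suppose $\mathfrak J=0$.* The $R$-modules $(\tilde L_y)_j$ then form a faithful family. Their dimensions are bounded, because they are 2-periodic in $j$ and $\Lambda_1$ is finitely generated over $R$. So $R$ is PI, and $\mathfrak P_0\cap Z(R)\ne0$.

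Choose $a_i\in\Lambda_1$ and $b_i\in\Lambda_{-1}$ with $\sum a_ib_i=1$. The formula $\tau(z)=\sum a_izb_i$ defines an automorphism of $Z(R)$ with $az=\tau(z)a$ for all $a\in\Lambda_1$. It preserves $\mathfrak P_0\cap Z(R)$.

Moreover, $\tau^N$ is conjugation by $g$. This conjugation preserves the finite-dimensional spaces $A_{Nj}g^{-j}$, whose union is $R$. So $\tau$ is locally finite and has an eigenvector $z\in\mathfrak P_0\cap Z(R)$, with eigenvalue $\lambda\neq0$. Then $az=\lambda^{\deg a}za$ for all homogeneous $a\in A$. For large $j$, the element $zg^j$ is a nonzero normal element of $A$ lying in $P$.

This proves the theorem when $k$ is algebraically closed.

### Step 5. Arbitrary fields

By (R2) and the case just proved, $A'=A\otimes_k\bar k$ is a UFR. Let $P$ be a nonzero prime of $A$. An ideal of $A'$ maximal among those contracting to $P$ is prime, so it contains a nonzero principal prime $aA'$. The contraction $P'=aA'\cap A\subseteq P$ is prime, since $A'$ is generated over $A$ by central elements.

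For each finite extension $K/k$, the ring $Q\otimes_kK$ is a localization of the domain $A\otimes_kK$ and is finite-dimensional over $Q$. It is therefore a division ring. So we can write $a^{-1}=\sum q_i\otimes e_i$, a finite sum with $q_i\in Q$ and with the $e_i\in\bar k$ linearly independent over $k$. Then
$$P'=\{r\in A:q_ir\in A\text{ for all }i\}\ne0.$$
Since $a$ is not a unit of $A'$, some $q_i$ is not in $A$. Thus $(P')^{-1}\ne A$, and $P'$ is principal by (D2) and Theorem A. ∎

## 7. Proof of Proposition D

Let $A$ be generated in degree one by $x,y,h$ and central elements $t=t_1,\dots,t_{d-3}$, with relations
$$xh=2hx,\qquad hy=2yh,\qquad xy=3yx+h^2-t^2.$$
For $d=4$, setting $t=1$ gives an algebra of the type in [LL, Theorem B]. We give a direct proof for $A$.

The algebra $A$ is a graded iterated Ore extension of $k[t_1,\dots,t_{d-3},h]$, obtained by adjoining $y$ and then $x$. So it is regular of dimension $d$. The element
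$$\Omega=yx-h^2-\tfrac12t^2$$
satisfies
$$h\Omega=\Omega h,\qquad x\Omega=3\Omega x,\qquad\Omega y=3y\Omega.$$
Thus $h$ and $\Omega$ are normal.

Let $K=k(t_1,\dots,t_{d-3})$, and let $T\subseteq Q$ be the $K$-algebra generated by $h^{\pm1},\Omega^{\pm1},x^{\pm1}$. It contains $A$. Since $2$ and $3$ are multiplicatively independent, $T$ is a simple noetherian quantum torus. Its units are the elements $fh^i\Omega^jx^m$ with $f\in K^\times$.

Let $a\ne0$ be normal in $A$. For $s\in\{h,\Omega,x\}$ we have $saT\subseteq aT$. The ascending chain of right ideals $s^{-r}aT$ stabilizes, so $saT=aT$. Thus $aT$ is a two-sided ideal of $T$, and $a$ is a unit of $T$. Write $a=fh^i\Omega^jx^m$.

Since $a,f,h,\Omega$ normalize $A$, so does $x^{|m|}$. However, for $r\ge1$,
$$x^ry=3^ryx^r+\Big((4^r-3^r)h^2-\tfrac{3^r-1}{2}t^2\Big)x^{r-1}\notin Ax^r.$$
Hence $m=0$. Clearing denominators gives
$$a\,f_1h^{i_1}\Omega^{j_1}=f_2h^{i_2}\Omega^{j_2},\tag{7}$$
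with nonnegative exponents and nonzero $f_1,f_2\in k[t_1,\dots,t_{d-3}]$.

Let $P=(x,y,h-t)$. Then $A/P\cong k[t_1,\dots,t_{d-3}]$, so $P$ is a nonzero prime. Modulo $P$, we have $h\equiv t$ and $\Omega\equiv-\frac32t^2$. The right side of (7) is therefore nonzero modulo $P$, and so $a\notin P$.

Thus $P$ contains no nonzero normal element, and $A$ is not a UFR. ∎

## References

- [AG] M. Auslander, O. Goldman, *Maximal orders*, Trans. Amer. Math. Soc. 97 (1960).
- [ATV1] M. Artin, J. Tate, M. Van den Bergh, *Some algebras associated to automorphisms of elliptic curves*, The Grothendieck Festschrift I, Birkhäuser, 1990.
- [ATV2] M. Artin, J. Tate, M. Van den Bergh, *Modules over regular algebras of dimension 3*, Invent. Math. 106 (1991).
- [Br] A. Braun, *Factorial properties of the enveloping algebra of a nilpotent Lie algebra in prime characteristic*, J. Algebra 308 (2007).
- [CJ] A. W. Chatters, D. A. Jordan, *Non-commutative unique factorisation rings*, J. London Math. Soc. 33 (1986).
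- [Ha] R. Hartshorne, *Complete intersections and connectedness*, Amer. J. Math. 84 (1962).
- [Jo] D. A. Jordan, *Down-up algebras and ambiskew polynomial rings*, J. Algebra 228 (2000).
- [Le] T. Levasseur, *Some properties of non-commutative regular graded rings*, Glasgow Math. J. 34 (1992).
- [LL] S. Launois, S. A. Lopes, *Classification of factorial generalized down-up algebras*, arXiv:1208.4833.
- [LLR] S. Launois, T. H. Lenagan, L. Rigal, *Quantum unique factorisation domains*, J. London Math. Soc. 74 (2006).
- [LS] T. Levasseur, J. T. Stafford, *The quantum coordinate ring of the special linear group*, J. Pure Appl. Algebra 86 (1993).
- [LW] S. Liu, Q. Wu, *PI Artin–Schelter regular algebras of dimension 3 are unique factorization rings*, arXiv preprint, February 2026.
- [Ma] G. Maury, J. Raynaud, *Ordres maximaux au sens de K. Asano*, Lecture Notes in Math. 808, Springer, 1980.
- [MR] J. C. McConnell, J. C. Robson, *Noncommutative Noetherian Rings*, revised ed., Amer. Math. Soc., 2001.
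- [St] J. T. Stafford, *Auslander-regular algebras and maximal orders*, J. London Math. Soc. 50 (1994).
- [SZ] J. T. Stafford, J. J. Zhang, *Homological properties of (graded) Noetherian PI rings*, J. Algebra 168 (1994).
- [VdB] M. Van den Bergh, *Existence theorems for dualizing complexes over non-commutative graded and filtered rings*, J. Algebra 195 (1997).
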